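# The fastest blowtorch: optimal equilibration of a bistable potential under localized heating

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We ask how fast a hot zone of given strength and width can equilibrate a double well if the zone is allowed to move. For the W-potential we find the largest rate over all space- and time-dependent temperature profiles, including its prefactor, in the high-barrier limit. It is attained by sweeping the zone uphill at the drift speed. The width of the zone, which enters the exponent for a static blowtorch, then enters only the prefactor. A zone as narrow as the thermal length still gives an exponential gain, fixed by a square-well binding energy, and a much narrower one cannot. For static zones we prove that the rate increases with strength, width and distance from the barrier top at every barrier height.*

## 1 Introduction

Landauer [1] observed that heating part of the slope between two competing states changes their relative occupation. Van Kampen [2] and Büttiker [3] described this blowtorch effect by diffusion equations, and Maes and Netočný [4] gave a version for Markov networks.

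Its kinetics was studied by Bekele, Rajesh, Ananthakrishna and Kumar [5]. They took a W-potential of height $U_0=2u_0T_0$ and heated a fraction $w$ of one inner slope from $T_0$ to $(1+s)T_0$. For a high barrier and a zone at mid-slope, they found that the equilibration rate is multiplied by

$$f_b\simeq\tfrac12\Big[1+\exp\Big(2u_0w\frac{s}{1+s}\Big)\Big].\tag{1}$$

They also found that the rate grows as the zone is placed farther from the top.

Later work treated other diffusion models [6], entropic barriers [7] and molecular junctions [8], all with static zones. Optimal diffusivity profiles [9, 10] and recent Eyring–Kramers laws without a Gibbs measure [11] also concern time-independent coefficients. Getfert and Reimann [12] treated a time-dependent but spatially uniform temperature. For control by a force, it is known that a field synchronized with the most probable escape path raises the rate exponentially [13]. We borrow that idea and apply it to a hot spot. Moving hot spots have been realized in thermophoretic traps [14], but we know of no calculation of the best rate they can produce.

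We show that, among all ways of heating at most a fraction $w$ of the slope to at most $(1+s)T_0$ at each instant,

$$\sup f_b=(1+o(1))\,\frac{w}{2+s}\,\exp\Big(2u_0\frac{s}{1+s}\Big),\qquad u_0\to\infty .\tag{2}$$

The zone of Ref. [5] attains this value when it is swept at a constant speed.

Section 2 defines the rate for a time-dependent temperature and gives two criteria for bounding it. Section 3 introduces the model and derives Eq. (2). Section 4 states and discusses the results, including those for narrow zones, static zones and smooth wells. Section 5 concludes, and the appendices contain the remaining proofs.

## 2 The methodology

As in Refs. [2, 5], with unit mobility and $k_B=1$, the density obeys

$$\partial_tP=\partial_x\big[U'P+\partial_x(TP)\big].\tag{3}$$

We place reflecting walls at $x=\pm b$. The temperature $T(x,t)$ is measurable and lies between two positive constants. The paths solve the Itô equation $dX=-U'dt+\sqrt{2T}\,dW$, with generator $L=T\partial_x^2-U'\partial_x$.

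We use three standard facts [15]. This equation defines a unique strong Markov process. Itô's formula holds for $C^1$ functions with locally bounded second derivatives. The distribution function $F=\int_{-b}^xP$ is a weak solution of

$$\partial_tF=(TF')'+U'F',\tag{4}$$

and the comparison principle holds for this equation and for its nondivergence analogues below.

Let $D(x,t)$ be the difference of the distribution functions of particles released at $-b$ and at $b$. It solves Eq. (4) with $D(x,0)=1$ and $D(\pm b,t)=0$, so it bounds the difference of any two distribution functions. The equilibration rate is

$$\lambda=\limsup_{t\to\infty}\Big[-\frac1t\ln\sup_xD(x,t)\Big].\tag{5}$$

For periodic $T$ this is the slowest Floquet rate. For static $T$ it is the smallest nonzero eigenvalue of $-L$, the quantity studied in Ref. [5]. Indeed, if $f$ is the corresponding eigenfunction and $\Phi=\int_0^xU'/T$, then $e^{-\Phi}f'$ is the principal Dirichlet eigenfunction of Eq. (4).

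Two criteria bound $\lambda$. Subscripts on probabilities denote starting points.

**(a)** Suppose that two independent particles, released at $\pm b$ at any multiple of $\tau$, meet within time $\tau$ with probability at least $\delta$. Then $\lambda\ge\delta/\tau$.

To see this, let the particles move together after meeting. Then $\sup D\le1-\delta$ after one step, and comparison allows us to iterate.

**(b)** Suppose that for some $a>0$ and every release time, $\Pr_a(X_\tau\le a)+\Pr_{-a}(X_\tau>-a)\le\delta<1$. Then $\lambda\le-\tau^{-1}\ln(1-\delta)$.

Here the solution of Eq. (4) starting from the indicator of $[-a,a)$ is at least $1-\delta$ on that interval after time $\tau$. We iterate again.

## 3 The model and its solution

We scale length and energy so that the minima are at $\pm1$, with $U(\pm1)=0$ and $U(0)=1$. Thus

$$T_0=\frac1{2u_0},\qquad T_1=(1+s)T_0,\qquad p=\frac1{T_1}.$$

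Fix $s>0$ and $b>1$. Except in Theorems 3 and 4, $U=\big||x|-1\big|$ is the W-potential.

A *protocol* is any $T(x,t)$ with values in $[T_0,T_1]$ whose hot set $\{x:T(x,t)>T_0\}$ lies in $(0,1)$ and has length at most $w$ at every time. It may depend on $u_0$ and need not be periodic. The *sweep* is the protocol

$$T=T_1\ \text{ if }\ 0<x<1\ \text{ and }\ (x+t)\bmod1\in(0,w),\qquad T=T_0\ \text{ otherwise}.\tag{6}$$

Its zone climbs at unit speed and re-enters at the minimum as it leaves at the top.

The enhancement factor is $f_b=\lambda/\lambda_0$. The unheated rate is given by Kramers' formula for a cusped barrier, $\lambda_0=(1+o(1))u_0e^{-2u_0}$ [16]. Below, $o(1)$ refers to $T_0\to0$. It is uniform in the protocol and the release time, as are the positive constants $C$ and $c$.

### 3.1 Elementary bounds

**(E1)** The drift of $|X|$ is $+1$ between the minima and $-1$ outside them. So the mean exit time from $(-a,a)$ is at most $a$ for $a\le1$, and the mean time to reach a minimum is at most $b$.

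**(E2)** Put $y=1-x$. The function equal to $e^{py}-1-py$ for $y>0$, and to zero for $y<0$, has $L\le p$ on $x>0$. So a particle released at $x=1$ climbs a height $z\le1$ within time $\tau$ with probability at most $p\tau/(e^{pz}-1-pz)$. The same holds from $x=-1$, with $1/T_0$ in place of $p$.

**(E3)** Let $A=T_1/(T_0+T_1)$ and

$$h(x)=Ae^{-px}\quad(x\ge0),\qquad h(x)=1-(1-A)e^{x/T_0}\quad(x\le0).$$

This function is $C^1$ and has $Lh\le0$ on $(-1,1)$, with equality on the left slope and wherever $T=T_1$. Its $s=0$ version has $Lh\ge0$ for every protocol.

Say that a particle *crosses* if it reaches $-1$ before $+1$. From the top it therefore crosses with probability at most $A+o(1)$. From $x=BT_0$, with $B$ fixed, it crosses with probability at least $\frac12e^{-B}-o(1)$.

Also, $Le^{-p|x|}\le0$ on each inner slope. So a particle at a distance $\gg T_0$ from the top reaches its own minimum before the top with probability $1-o(1)$.

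### 3.2 From passage times to the rate

Release a particle at $x=1$ and let $\sigma$ be its first arrival at the top. We measure time from the release, which only translates the protocol.

**Lemma 1.** *Suppose $\Pr(\sigma\le\tau)\le\gamma\tau$ for all $\tau$ and all release times, where $\gamma=e^{-(\eta+o(1))/T_0}$ and $0<\eta<1$. Then $\lambda\le(A+o(1))\gamma$.*

*Proof.* Use (b) with $a=\frac12$ and $\tau=\delta/\gamma$. By (E1), with probability $1-o(1)$ a particle visits a minimum during the last $1/T_0$ units of time. By (E2) it then stays in $|x|>\frac12$. So it suffices to bound each particle's probability of visiting the opposite minimum.

By (E3), each particle first falls into its own minimum, with probability $1-o(1)$. The left one then reaches the top with probability $o(1)$, by (E2) and $\eta<1$. The right one completes $n$ trips from its minimum to the top with probability at most $\delta^n$. Each trip leads to a crossing with probability at most $A+o(1)$.

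Thus (b) holds with the bound $A\delta/(1-\delta)+o(1)$. Let $T_0\to0$ and then $\delta\to0$. ∎

**Lemma 2.** *Suppose a particle released at $b$ at any time reaches $-1$ within time $\tau$ with probability at least $\delta$. Then $\lambda\ge(1-o(1))\,\delta/(\tau+T_0^{-2})$.*

*Proof.* Suppose the right particle in (a) reaches $-1$ without having met the left one. By (E2) it stays in $x<0$ for a further time $T_0^{-2}$, with probability $1-o(1)$. There $U$ is convex and $T=T_0$. So until the particles meet, their separation is at most $b$ plus a Brownian motion of variance $4T_0t$. They fail to meet in that time with probability $O(\sqrt{T_0})$. ∎

### 3.3 The optimal rate

Let $\Gamma=\frac p2e^{-p}$. The two central estimates are proved in Appendix A.

**Lemma 3.** *For every protocol and every $\tau$,*

$$\Pr(\sigma\le\tau)\le\Gamma\tau\,\big(w+C\sqrt{T_0}\big).\tag{7}$$

*For the sweep, let $0\le\chi\le1$ be a fixed smooth function of period 1 and mean $\bar\chi$, supported modulo 1 in $[\epsilon,w-\epsilon]$. Then, with $\tau=T_0^{-3}$ and $\chi$ translated along with the protocol,*

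$$\mathbb E[\chi(\sigma);\,\sigma\le\tau]\ge\Gamma\tau\,(\bar\chi-o(1)).\tag{8}$$

Lemma 1 and Eq. (7) give $\lambda\le(1+o(1))A\Gamma w$ for every protocol.

For the sweep, if $\chi(\sigma)>0$, the interval $(0,\epsilon/2)$ stays hot for a time $\epsilon/2$ after the arrival. So $h(X)$ is a martingale until that time has elapsed or $|X|$ reaches $\sqrt{T_0}$. By (E1), the latter happens first with probability $1-o(1)$. Since $h(0)=A$, the particle exits to the left with probability $A-o(1)$, and then crosses by (E3).

The initial descent from $b$ and the final descent to $-1$ each take less than $T_0^{-2}$, with probability $1-o(1)$. Lemma 2 and Eq. (8) now give $\lambda\ge A\Gamma(\bar\chi-o(1))$. We can take $\bar\chi$ arbitrarily close to $w$, so the two bounds agree.

## 4 Results and discussion

Since $A\Gamma=u_0e^{-2u_0/(1+s)}/(2+s)$, we have proved the following.

**Theorem 1.** *Fix $s>0$ and $0<w\le1$. As $u_0\to\infty$, both the rate of the sweep and the supremum of the rate over all protocols equal*

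$$\lambda=(1+o(1))\,\frac{w\,u_0}{2+s}\,\exp\Big(-\frac{2u_0}{1+s}\Big).\tag{9}$$

*In particular, Eq. (2) holds.*

An escaping particle climbs at unit speed along an almost straight space-time path. A static zone heats a fraction $w$ of every such path. The sweep heats the whole of a fraction $w$ of the paths, which moves $w$ from the exponent to the prefactor. Equation (7) shows that splitting, flashing or reshaping the zone cannot improve even the constant.

For $s=1$ and $w=0.1$, the logarithm of the enhancement grows as $u_0$, against $0.1u_0$ in Eq. (1). At $w=1$ the sweep is static, and Eq. (2) agrees with the high-barrier limit of the full position-dependent formula of Ref. [5].

Theorem 1 holds at fixed $w$, and we do not claim its prefactor for $w\lesssim\sqrt{T_0}$. The next result concerns much narrower zones, on the scale of the thermal length $T_0$. Let $\kappa>0$ be determined by

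$$\kappa=(1+s)\,k\tan\frac{k\ell}2,\qquad \kappa^2+(1+s)k^2=\frac s{1+s},\qquad 0<k\ell<\pi .\tag{10}$$

A unique solution exists for all $s,\ell>0$.

**Theorem 2.** *Let $w=\ell T_0$ with $\ell$ fixed, and let $u_0\to\infty$. For the sweep,*

$$\lim\frac{\ln f_b}{2u_0}=\kappa^2>0 .$$

*For arbitrary protocols, $\limsup\,(\ln f_b)/(2u_0)\le1-\eta_*\le s^2\ell^2/4$, where $\eta_*>0$ solves $\eta_*+s^2\ell^2\eta_*^3/4=1$.*

The proof is in Appendix B. In this regime every static enhancement stays bounded, by Theorem 3(iv) below. The moving zone binds the escaping particle, and $\kappa^2$ is the binding energy.

As $\ell\to\infty$, $\kappa^2$ tends to the optimal value $s/(1+s)$. For small $\ell$, $\kappa^2\simeq s^2\ell^2/[4(1+s)^2]$, which is within a factor $(1+s)^2$ of the universal bound. If $w\ll T_0$, no protocol lowers the activation energy. The thermal length is therefore the threshold scale for an exponential gain.

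We now allow any *symmetric double well*. By this we mean an even, continuous $U$ that is $C^2$ on $[0,1]$ and on $[1,b]$, with $U'<0$ on $(0,1)$ and $U'>0$ on $(1,b]$.

**Theorem 3.** *For static protocols, in any symmetric double well and at any barrier height:*

*(i) Raising $T$ on a subset of $(0,1)$ of positive length strictly increases $\lambda$.*

*(ii) For a rectangular zone centred at $d$, $\partial\lambda/\partial d>0$ whenever $U''\le0$ on the zone.*

*(iii) In the W-potential, the best static protocol is $T=T_1$ on $(1-w,1)$.*

*(iv) $f_b\le(1+s)\exp\big(\frac{2u_0s}{1+s}\int_{\rm hot}|U'|\,dx\big)$.*

The proof is in Appendix C. Parts (i) and (ii) make the trends found in Ref. [5] exact, with no high-barrier approximation. Part (iv) shows that no static design improves the exponent in Eq. (1).

The exponent in Eq. (2) does not depend on the cusps of the W-potential, as Appendix D shows.

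**Theorem 4.** *For any symmetric double well with $U\in C^2[-b,b]$, and fixed $s,w>0$, the supremum of $T_0\ln\lambda$ over protocols tends to $-1/(1+s)$ as $T_0\to0$. It is approached by a single periodically moving zone.*

## 5 Summary and conclusions

We have found the largest equilibration rate that a blowtorch of given strength and width can produce in a high W-shaped barrier, and a protocol that attains it. A moving zone of any fixed width gives the activation exponent of uniform heating, and this remains true in smooth wells. An exponential gain persists down to the thermal length. For static zones, the dependence on strength, width and position is monotone at every barrier height.

All results assume overdamped motion and a bath that follows the prescribed temperature. We have not determined the optimal prefactor in smooth wells, or the exact optimum over all protocols at finite $\ell$.

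## Appendix A: Proof of Lemma 3

Let $Y$ be the diffusion on $[1-b,\infty)$ with generator $L=T\partial_y^2-\operatorname{sgn}(y)\partial_y$, reflected at $1-b$ and started at $0$. For $y>1$, extend $T$ in any way between $T_0$ and $T_1$. Until time $\sigma$ we have $Y=1-X$.

Let $P$ be the density of $Y$, and put $S=\int_y^\infty P$ and $R=\int_y^\infty S$. On $y>0$, both $S$ and $R$ vanish initially, and

$$\partial_tS=(TS')'+S',\qquad \partial_tR=TR''+R'.\tag{A1}$$

Define

$$\rho=2T_1e^{py}P,\qquad\psi=2e^{py}S,\qquad r=2pe^{py}R .$$

All three would equal 1 in equilibrium on a fully heated slope.

To handle the wall, put $\alpha=1-e^{-(b-1)/T_0}$. Define $V$ by $V(0)=0$, with $V'=1-e^{-(y+b-1)/T_0}$ for $y<0$ and $V'=\alpha$ for $y>0$. Then $|V|\le|y|$ and $V'(1-b)=0$. Also $LV=1$ for $y<0$, and $LV=-\alpha$ for $y>0$.

**Step 1: a pointwise bound.** We have $L\cosh(py/2)\le p/2-(p/4)\cosh(py/2)$, and reflection only decreases $\cosh(pY/2)$. Hence $\mathbb E\cosh(pY_t/2)\le2$, which gives $\mathbb E|Y_t|\le CT_0$ and $\mathbb EY_t^2\le CT_0^2$.

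Since $R''\ge0$, Eq. (A1) gives $\partial_tr\le T_1r''-r'$. By comparison,

$$r(y,t)\le\int_0^tK_y(t-t')\,r(0,t')\,dt',\qquad K_y(t)=\frac{y\,e^{-(y-t)^2/4T_1t}}{\sqrt{4\pi T_1t^3}} .\tag{A2}$$

The kernel is a first-passage density of total mass 1, and $r(0,t)=2p\,\mathbb E(Y_t)_+\le C$. So $r\le C$. As $S$ is decreasing, $T_1S(y)\le R(y-T_1)$ for $y\ge T_1$, and so $\psi\le C$ on $y\ge0$.

To sharpen the bound on $r$, note that $L(py_+^2+V)\le2-\alpha-2py_+$. Thus

$$r(0,t)\le2-\alpha-m'(t),\qquad m(t)=\mathbb E\big[p(Y_t)_+^2+V(Y_t)\big],$$

with $m(0)=0$ and $|m|\le CT_0$. Insert this in Eq. (A2) and integrate by parts. The kernel is unimodal in $t$, with maximum at most $C/\sqrt{T_1y}$ when $y\ge T_1$. Therefore

$$r(y,t)\le1+C\sqrt{T_0/y},\qquad T_1\le y\le1.\tag{A3}$$

**Step 2: $\rho$ is close to $r$.** Let $q>0$, and let $\zeta$ be bounded and Lipschitz with $\zeta(0)=0$. Put $\psi_q=2e^{qy}S$ and $\varphi=\zeta\psi_q$. Testing the first equation in (A1) with $\zeta^2e^{2qy}S$ gives

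$$\frac12\frac d{dt}\int\varphi^2=-\int T\varphi'^2+\int(Tq^2-q)\varphi^2+\int\big[T\zeta'^2+(2Tq-1)\zeta\zeta'\big]\psi_q^2.\tag{A4}$$

The integrals are over $y>0$. They converge because $S$ has Gaussian tails at finite times.

Take $q=p$ and $\zeta=e^{-y}\min(py,1)$. The second term on the right is nonpositive, and the third is at most $C$. Since also $T_1\int\zeta'^2\psi^2\le C$, we get

$$\int_0^\tau\!\!\int\zeta^2\psi'^2\le C\tau/T_0 .$$

The definitions give

$$\rho=\psi-T_1\psi',\qquad r(y)=\psi(y)+\int_0^\infty e^{-pz}\psi'(y+z)\,dz .$$

Minkowski's inequality then yields

$$\int_0^\tau\!\!\int_{T_1}^1(\rho-r)^2\,dy\,dt\le CT_0\tau.\tag{A5}$$

**Step 3: the upper bound.** Let $\Psi=ye^{py}-T_1(e^{py}-1)$ for $y>0$, and $\Psi=0$ for $y<0$. This function is nonnegative and $C^1$. For $y>0$,

$$L\Psi=\big[pT-p^2(T_1-T)y\big]e^{py}.$$

The bracket never exceeds 1. It is nonpositive at cold points with $y\ge y_0=T_1\max(1,1/s)$. Let $H_t$ be the part of the hot set in $y_0<y<1$. Itô's formula, stopped at $\sigma$, gives

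$$(1-T_1)e^p\Pr(\sigma\le\tau)\le e^{py_0}\tau+\frac p2\int_0^\tau\!\!\int_{H_t}\rho\,dy\,dt .$$

Here $e^{py_0}\le C$. By Eqs. (A3) and (A5) and the Cauchy–Schwarz inequality, the double integral is at most $\tau(w+C\sqrt{T_0})$. This proves Eq. (7).

**Step 4: the sweep.** Use the test function

$$u(y,t)=\chi(t-y)\,(e^{py}-1)_+-p\,\chi(t)\Big[y_+-\frac{V(y)}{1+\alpha}\Big].$$

Its two kinks at $y=0$ cancel, and $\partial_yu=0$ at the wall. For $0<y<1$, the support of $\chi(t-y)$ is hot. Hence, for $y<1$,

$$(\partial_t+L)u=\frac{p\chi(t)}{1+\alpha}+\big[T_1\chi''(t-y)(e^{py}-1)-2\chi'(t-y)\big]\mathbf 1_{y>0}-p\chi'(t)\Big[y_+-\frac V{1+\alpha}\Big].$$

Step 1 gives $p\,\mathbb E|Y_t|\le C$ and $\mathbb E[e^{pY_t};Y_t<1]\le Cp$. So all terms but the first are bounded in mean absolute value on $\{t<\sigma\}$, by a constant depending on $\chi$. Moreover,

$$u(0,0)=0,\qquad u(1,\sigma)\le e^p\chi(\sigma)+p,\qquad \mathbb E[u(Y_\tau,\tau);\sigma>\tau]\le Cp .$$

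Itô's formula therefore gives

$$e^p\,\mathbb E[\chi(\sigma);\sigma\le\tau]\ge\frac p2\Pr(\sigma>\tau)\int_0^\tau\chi\,dt-C_\chi(\tau+p).$$

For $\tau=T_0^{-3}$, (E2) shows that $\Pr(\sigma>\tau)\to1$. This proves Eq. (8). ∎

## Appendix B: Proof of Theorem 2

We keep the notation of Appendix A. Constants may now depend on $\ell$ and on the auxiliary parameters introduced below.

Itô's formula for $(y-1+T_0)_+^2$ gives

$$T_0^2\Pr(\sigma\le\tau)\le2T_1\int_0^\tau S(1-T_0,t)\,dt .$$

Lemma 1 then shows, for $0<\eta<1$, that

$$S\le Ce^{-\eta y/T_0}\ \text{ for all times and release times}\quad\Longrightarrow\quad\limsup T_0\ln\lambda\le-\eta.\tag{B1}$$

**Arbitrary protocols.** Put $T=T_0$ for $y>1$. In Eq. (A4) take $q=\eta/T_0$ with $0<\eta<\eta_*$, and $\zeta=\min(y/T_0,1)$. The last term is at most $C$. With $L^2$ norms, $\sup\varphi^2\le\|\varphi\|\|\varphi'\|$, so

$$\int(T-T_0)q^2\varphi^2\le s\ell\eta^2\|\varphi\|\|\varphi'\|\le T_0\|\varphi'\|^2+\frac{s^2\ell^2\eta^4}{4T_0}\|\varphi\|^2 .$$

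Since $\eta^2-\eta+s^2\ell^2\eta^4/4<0$, we obtain $\frac d{dt}\|\varphi\|^2\le-c\|\varphi\|^2/T_0+C$. Hence $\|\varphi\|^2\le CT_0$. As $S$ is decreasing and at most 1, this gives $S\le Ce^{-\eta y/T_0}$. Apply (B1) and let $\eta\uparrow\eta_*$.

**The bound state.** Consider one zone, with centre $y_c(t)$ moving at unit speed. Put $\xi=(y-y_c)/T_0$ and $\theta=T/T_0$. Solutions $S=e^{-\Lambda t/T_0}g(\xi)$ of Eq. (A1) satisfy

$$(\theta g')'+2g'+\Lambda g=0 .$$

The substitution $g=\phi\exp(-\int d\xi/\theta)$ turns this into the square-well problem

$$-(\theta\phi')'+\phi/\theta=\Lambda\phi .$$

Its ground state is proportional to $\cos k\xi$ inside the zone and to $e^{-\kappa|\xi|}$ outside. Matching $\phi$ and $\theta\phi'$ gives Eq. (10), with $\Lambda=1-\kappa^2$.

**Upper bound for the sweep.** The positive function $Z=\int_\xi^\infty g$ solves $\theta Z''+2Z'+\Lambda Z=0$. It is proportional to $e^{-(1+\kappa)\xi}$ above the zone and to $e^{-(1-\kappa)\xi}$ below it. Choose $\eta\in(1-\kappa,\Lambda)$. Then $\omega=e^{\eta\xi}Z$ decays exponentially on both sides.

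Continue the sweep periodically in $y>0$. Let $\xi_n$ be the coordinate attached to the $n$th zone, and set

$$\bar R=e^{-\eta y/T_0}\Big[1+M\sum_{n\in\mathbb Z}\omega(\xi_n)\Big].$$

Then

$$T_0e^{\eta y/T_0}(\partial_t-T\partial_y^2-\partial_y)\bar R=\eta-\theta\eta^2+M(\Lambda-\eta)\sum_n\omega(\xi_n)+\mathcal E .$$

The error $\mathcal E$ vanishes outside the zones. Inside a zone it comes from the tails of the other zones and is $O(Me^{-c/T_0})$.

The right side is positive outside the zones because $\eta<1$. It is positive inside them for a large fixed $M$ and small $T_0$. Since $R(0,t)\le CT_0$, comparison gives $R\le CT_0\bar R\le CT_0e^{-\eta y/T_0}$. Hence $S\le Ce^{-\eta y/T_0}$. Apply (B1) and let $\eta\uparrow\Lambda$.

**Lower bound for the sweep.** Let $g_B$ be the principal Dirichlet eigenfunction on $|\xi|<B$, with maximum 1. Its eigenvalue $\Lambda_B$ decreases to $\Lambda$ as $B\to\infty$. Choose a time $t_1\in[1,2]$ at which a zone centre is at $y=BT_0$.

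We first show that $S(2BT_0,t_1)\ge c$. By Step 1 of Appendix A, $Y_{t_1-T_0}\ge-CT_0$ with probability at least $\frac12$. During the next $T_0$ units of time, add a large constant upward drift $J$. By Chebyshev's inequality, $Y$ then ends above $2BT_0$ with conditional probability at least $\frac12$. The Girsanov density of this change has second moment at most $e^{J^2/2}$, so the Cauchy–Schwarz inequality gives the claim.

Comparison in the moving strip $|\xi|<B$ now gives $S\ge c\,e^{-\Lambda_B(t-t_1)/T_0}g_B(\xi)$, until the centre reaches $1-BT_0$. So the particle reaches $x=BT_0$ within time 3 with probability at least $c\,e^{-\Lambda_B/T_0}$.

From there it crosses with probability bounded below, by (E3). With (E1) and Lemma 2, this gives $\liminf T_0\ln\lambda\ge-\Lambda_B$. Let $B\to\infty$. Since $T_0\ln\lambda_0\to-1$, the theorem follows. ∎

## Appendix C: Proof of Theorem 3

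Write $\beta=1/T$. The slowest nonconstant mode solves

$$f''=\beta(U'f'-\lambda f),\qquad f'(\pm b)=0 .$$

By Sturm–Liouville theory, $\lambda$ is simple and we may take $f'>0$ in the interior. The implicit function theorem shows that $\lambda$ is differentiable with respect to $\beta\in L^1$. Vary the equation, multiply by $fe^{-\Phi}$ and integrate. The result is

$$\delta\lambda=-\frac{\int f\,G\,\delta\beta\,dx}{\int\beta f^2e^{-\Phi}dx},\qquad G=(\lambda f-U'f')e^{-\Phi}.\tag{C1}$$

On $(0,1)$, $G$ is continuous even where $T$ jumps, and direct differentiation gives

$$G'=(\lambda-U'')f'e^{-\Phi}.\tag{C2}$$

We claim that the node $x_0$ of $f$ satisfies $x_0\le0$. Let $f_0$ be the unheated mode, which is odd. On $(0,1)$ we have $T_0f_0''=U'f_0'-\lambda_0f_0<0$. So the heated generator satisfies $-Lf_0\ge\lambda_0f_0$ on $(0,b)$.

Pairing this inequality with the positive ground state shows that the right half, with absorption at $0$, has lowest eigenvalue at least $\lambda_0$. The unheated left half has lowest eigenvalue exactly $\lambda_0$. Now $\lambda$ is the lowest eigenvalue on both $(-b,x_0)$ and $(x_0,b)$, with absorption at $x_0$. If $x_0>0$, strict domain monotonicity would give both $\lambda<\lambda_0$ and $\lambda>\lambda_0$. This proves the claim.

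Thus $f>0$ and $G>0$ on $(0,1)$. Integrating Eq. (C1) along a linear interpolation in $\beta$ proves (i).

By Eq. (C2), $fG$ is strictly increasing on any subinterval of $(0,1)$ where $U''\le0$. Equation (C1) makes $\partial\lambda/\partial d$ a positive multiple of $(fG)(d+w/2)-(fG)(d-w/2)$. This proves (ii).

For (iii), interpolate linearly from any static protocol $\beta$ to the stated one, $\beta_*$. At every stage $fG$ is positive and increasing on $(0,1)$. The function $1/T_0-\beta_*$ takes the largest allowed value on the rightmost set of length $w$. So $\int fG\,(\beta-\beta_*)\ge0$, and $\lambda$ never decreases along the interpolation.

For (iv), use the variational formula

$$\lambda=\inf_f\frac{\int e^{-\Phi}f'^2}{\inf_{a}\int\beta e^{-\Phi}(f-a)^2}.$$

Heating raises $\Phi$ by an amount between $0$ and $\frac{2u_0s}{1+s}\int_{\rm hot}|U'|$. It lowers $\beta$ by at most a factor $1+s$. Comparing the two quotients, as in the Holley–Stroock argument [17], gives the bound. ∎

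## Appendix D: Proof of Theorem 4

**Upper bound.** Fix $0<\delta<\frac13$, put $q=(1-\delta)p$, and choose $a\in(0,1)$ with $U(a)>1-\delta$. On $|x|\ge a/2$, $|U'|$ is bounded away from zero wherever $U\ge\delta$. So for small $T_0$ and every protocol,

$$Le^{qU}\le e^{qU}(C-\delta qU'^2)\le-e^{qU}+Ce^{q\delta}\qquad(|x|\ge a/2).$$

Reflection only decreases $U$. Take $\tau=e^{q(1-3\delta)}$. A particle released at $a$ then reaches $a/2$ within time $\tau$ with probability at most

$$\big(e^{qU(a)}+C\tau e^{q\delta}\big)e^{-qU(a/2)}=o(1).$$

The probability that it does not reach $a/2$ but ends at $X_\tau\le a$ is at most $e^{-\tau}+Ce^{q(\delta-U(a))}=o(1)$. The same bounds hold on the left. Criterion (b) gives $\lambda\le1/\tau$, and we let $\delta\to0$.

**Lower bound.** We use the tube argument of Freidlin and Wentzell [18], in a form that allows discontinuous $T$. Let $z_+(t)$ run from $b$ to $-1-\delta$. It moves at unit speed within distance $\delta$ of the three critical points. Elsewhere it obeys $\dot z=U'(z)$ on the ascent through $(0,1)$, and $\dot z=-U'(z)$ on the descents. Let $z_-(t)$ descend from $-b$ in the same way and then rest at $-1$.

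Heat the part of $(0,1)$ within $w/2$ of $z_+(t)$ to $T_1$, and repeat this periodically. Take tubes of radius $\epsilon<\min(w,\delta)/2$ around the two paths. Two particles that stay in these tubes exchange their order, so they meet.

Change each particle's drift to $\dot z_\pm$ until it leaves its tube. Under the new law $Q$, the event $E$ that both stay in their tubes has probability $1-o(1)$, by Doob's inequality. The tube is hot throughout the ascent from $1-\delta$ to $\delta$. So Girsanov's formula bounds the relative entropy by

$$I=\sum_\pm\mathbb E_Q\int\frac{(\dot z_\pm+U'(X_\pm))^2}{4T}\,dt\le\frac1{T_1}+\frac{C\delta+C_\delta\epsilon}{T_0}.$$

The entropy inequality gives $\Pr(E)\ge\exp[-(I+\ln2)/Q(E)]$. Apply criterion (a), and let $T_0$, $\epsilon$ and $\delta$ tend to zero in that order. ∎

## References

1. R. Landauer, Phys. Rev. A **12**, 636 (1975).
2. N. G. van Kampen, IBM J. Res. Dev. **32**, 107 (1988).
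3. M. Büttiker, Z. Phys. B **68**, 161 (1987).
4. C. Maes and K. Netočný, arXiv:1207.1122.
5. M. Bekele, S. Rajesh, G. Ananthakrishna and N. Kumar, Phys. Rev. E **59**, 143 (1999).
6. *Model-dependent nature of blowtorch effect on the escape and equilibration rates*, Eur. Phys. J. B (2002), doi:10.1140/epjb/e20020101.
7. M. Das and D. S. Ray, Phys. Rev. E **92**, 052133 (2015).
8. *First-passage time theory of activated rate chemical processes in electronic molecular junctions*, arXiv:2101.11925.
9. T. Lelièvre, G. A. Pavliotis, G. Robin, R. Santet and G. Stoltz, arXiv:2404.12087.
10. L. Menon, arXiv:2611.17470.
11. F. Bouchet and J. Reygner, arXiv:1507.02104; *The Eyring–Kramers formula for non-Gibbsian diffusions in a double-well potential*, arXiv:2612.22087.
12. S. Getfert and P. Reimann, arXiv:0909.1510.
13. V. N. Smelyanskiy and M. I. Dykman, Phys. Rev. E **55**, 2516 (1997); *Logarithmic susceptibility and optimal control of large fluctuations*, arXiv:cond-mat/9704036.
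14. *Trapping of single nano-objects in dynamic temperature fields*, arXiv:1601.06054.
15. D. W. Stroock and S. R. S. Varadhan, *Multidimensional Diffusion Processes* (1979); N. V. Krylov, *Controlled Diffusion Processes* (1980); O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type* (1968).
16. H. A. Kramers, Physica **7**, 284 (1940); P. Hänggi, P. Talkner and M. Borkovec, Rev. Mod. Phys. **62**, 251 (1990).
17. R. Holley and D. Stroock, J. Stat. Phys. **46**, 1159 (1987).
18. M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed. (2012).
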